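\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Zp{\mathbb Z_{\ge0}}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\X{\mathbb X}
\def\A{\mathcal A}
\def\eps{\varepsilon}
\newcommand{\tmix}{t^{\delta}_{\rm mix}}
\newcommand{\TV}{{\rm TV}}

\title{Sharp exponents and cutoff for boundary-induced slow mixing in stochastic reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stochastic reaction network that runs out of one species can stay near the boundary of its state space for a long time. Fan, Kim and Yuan proved power-law lower bounds for the resulting mixing times and left upper bounds open. We give two-sided bounds for every weakly reversible network, in any dimension and for all rate constants. Each infinite communicating class has a finite combinatorial depth $h$, and its worst-case mixing time from $x$ grows like $|x|^{\theta+o(1)}$ with $h^+\le\theta\le(h+1)^+$. This interval is optimal: for every integer $h\ge0$ there is one network on which $\theta$ takes every value in $(h,h+1)$ as a rate constant varies. For the cyclic two-species networks of Fan, Kim and Yuan we find the exact order of the mixing time, which can exceed their lower bound by an arbitrarily large power. Where they expected their bound to be sharp, we prove that it is, compute the leading constant, and establish cutoff with a Gaussian profile.
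\end{abstract}

\section{Introduction}

A stationary distribution describes a biochemical system only after the system has forgotten its initial state, and the wait can be long. Let $X$ be a continuous-time Markov chain on $\Zp^d$ with transition function $P^t$, and let $\pi$ be the stationary distribution on the communicating class of $x$. For $\delta\in(0,1)$, the wait is measured by the \emph{mixing time}
\[
\tmix(x):=\inf\{t\ge0:\ \|P^t(x,\cdot)-\pi\|_{\TV}\le\delta\}.
\]
We study its growth in $|x|:=x_1+\dots+x_d$ when $X$ counts the molecules of a reaction network.

Fast mixing and exponential ergodicity are known for several families of networks \cite{AK,ACFK}. They can fail when the absence of a species switches reactions off. Kim and Kim \cite{KK} gave conditions for non-exponential ergodicity, and Laurence and Robert \cite{LR} analysed a network with a polynomially slow return along an axis.

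The work closest to ours is that of Fan, Kim and Yuan \cite{FKY}. They assume that an excursion from a boundary point at distance $n$ follows a prescribed cycle except with probability $O(n^{-\theta_1})$, and belongs to a larger prescribed list except with probability $O(n^{-\theta_2})$. Their main theorem gives a lower bound of order $n^{\min\{1+\theta_1,\theta_2\}}$. For a class of cyclic networks with two species they deduce a lower bound $n^{\theta_1}$, which improves to $n^{1+\theta_1}$ under further conditions on the coefficients. Simulations and a first passage estimate for one coordinate led them to suggest that the latter bound is sharp. They obtained no upper bound on the mixing time, and identified the second boundary of the quadrant as an obstacle \cite[Section 3.2]{FKY}.

Every network in \cite{FKY} to which these bounds are applied is weakly reversible. We show that this property suffices to locate the mixing exponent, with no hypothesis on excursions.
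\begin{itemize}
\item On every infinite class the mixing time is polynomially bounded, with exponent between $h^+$ and $(h+1)^+$. The depth $h$ does not depend on the rates (Theorem \ref{T:general} and Corollary \ref{C:mix}).
\item No smaller closed interval can be given in terms of the network alone (Theorem \ref{T:optimal}).
\item For every non-collinear cyclic network of \cite{FKY}, $\tmix(n,0)$ has exact order $n^{1+h_A}$, where $h_A\ge\theta_1$ is an explicit integer (Theorem \ref{T:cyclic}).
\item Under a weaker form of their further conditions, $h_A=\theta_1$ and there is Gaussian cutoff at an explicit time (Theorem \ref{T:cutoff}).
\end{itemize}
The general theorem of \cite{FKY} also covers chains that are not weakly reversible, and we say nothing about those. Our general bounds lose a factor $|x|^{o(1)}$, while those for cyclic networks do not.

Positive recurrence of weakly reversible networks was proved recently, for two species in \cite{AACLM} and in general by Cappelletti and Cuniberti \cite{CC} and by Peng, Deng, Zou and Li \cite{PDZL}. We share three tools with \cite{CC,PDZL}. The first is to measure a reaction by the molecules it leaves unused. The second is to bound path lengths by Dickson's lemma. The third is the affine approximation lemma of OpenAI \cite{OAI}, which both papers adapt. Moreover, \cite{PDZL} contains a local escape-time estimate related to our Lemma \ref{L:occ}(ii), and a drift inequality with an unspecified polynomial factor. The main theorems of these papers concern recurrence and stationary tails. What we add in this generality is the value of the exponent, the lower bound, and the optimality of both. Our local estimate is proved by a maximum principle for occupation measures. The notion of depth is modelled on the one used in simulated annealing \cite{Hajek}.

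Section \ref{S:general} states the general results, and Section \ref{S:app} treats the cyclic networks. Sections \ref{S:proof1}--\ref{S:proof3} contain the proofs. Appendix \ref{A:table} lists notation, and Appendix \ref{A:affine} proves the form of the affine approximation lemma that we need.

\section{A general result for weakly reversible chains in $\Zp^d$}\label{S:general}

A \emph{reaction network} is a finite set of reactions $y\to y'$ between distinct vectors of $\Zp^d$, called complexes. It is \emph{weakly reversible} if every reaction lies on a directed cycle of reactions. Inequalities between vectors are coordinatewise, and $x!:=\prod_ix_i!$. The chain $X$ jumps from $x$ to $x-y+y'$ at rate
\begin{equation}\label{rates}
\kappa_{y\to y'}(x)\,\frac{x!}{(x-y)!}\,\mathbf 1_{\{x\ge y\}},
\end{equation}
where each function $\kappa_{y\to y'}$ is bounded above and away from zero. Constant functions give mass-action kinetics.

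A \emph{step} is the firing of a reaction $y\to y'$ at a state $x\ge y$, and its \emph{remainder} is $x-y$. A \emph{path} is a finite sequence of consecutive steps. A sequence of reactions that can be fired from $x$ can be fired from every $x'\ge x$. Weak reversibility, which we assume throughout, gives the following property.
\begin{quote}
(R) Every step can be undone by a path all of whose steps have the same remainder as that step.
\end{quote}
In particular, communicating classes are closed. By \cite[Theorem 3.1]{CC}, $X$ is non-explosive and positive recurrent on each class. Fix an infinite class $\Gamma$, and put $\tau_N:=\inf\{t:|X(t)|\le N\}$.

\begin{definition}[Depth]
Let $D_R(x)$ be the minimum of $\max_j r_j!/x!$ over all paths of at most $R$ steps from $x$ to a state $z$ with $z!<x!$. Here $r_1,r_2,\dots$ are the remainders of the path, and $\min\emptyset=\infty$. The \emph{depth} of $\Gamma$ is
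\[
h:=\lim_{R\to\infty}\ \limsup_{x\in\Gamma,\ |x|\to\infty}\frac{\log D_R(x)}{\log|x|}.
\]
\end{definition}

The limit exists because $D_R$ is nonincreasing in $R$. If $\log x!$ is viewed as an energy, then $\log D_R(x)$ is the barrier between $x$ and the nearby states of lower energy.

\begin{thm}\label{T:general}
Let $\Gamma$ be an infinite class of a weakly reversible network with rates \eqref{rates}. Then $h$ is finite, and the following hold.
\begin{enumerate}
\item[(a)] For every $b>(h+1)^+$ there are $N,C$ such that $\E_x\tau_N\le C|x|^b$ for all $x\in\Gamma$.
\item[(b)] For all $0<b<b'$ there is $R$ such that
\[
\P_x\big(|X(t)|\ge|x|/2\text{ for all }t\le|x|^b\big)\to1
\]
as $|x|\to\infty$ through states $x\in\Gamma$ with $D_R(x)\ge|x|^{b'}$.
\end{enumerate}
\end{thm}

\begin{corollary}\label{C:mix}
For every $\delta\in(0,1)$,
\[
h^+\ \le\ \theta:=\limsup_{x\in\Gamma,\ |x|\to\infty}\frac{\log(1+\tmix(x))}{\log|x|}\ \le\ (h+1)^+ .
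\]
\end{corollary}

\begin{proof}
The distance to $\pi$ is nonincreasing in time, so the strong Markov property gives
\begin{equation}\label{hitmix}
\|P^{t+s}(x,\cdot)-\pi\|_{\TV}\le\P_x(\tau_N>t)+\max_{z\in\Gamma,\ |z|\le N}\|P^s(z,\cdot)-\pi\|_{\TV}.
\end{equation}
The last term tends to $0$ as $s\to\infty$. Part (a) and Markov's inequality give the upper bound. If $0<b<b'<h$, then for each $R$ infinitely many $x\in\Gamma$ satisfy $D_R(x)\ge|x|^{b'}$. Since $\pi\{z:|z|\ge|x|/2\}\to0$, part (b) gives $\theta\ge b$.
\end{proof}

Informally, one trap holds the chain for a time $|x|^h$, and the chain meets between $1$ and $|x|$ traps on its way back. One might hope that the network determines this number. It does not.

\begin{thm}\label{T:optimal}
For every integer $k\ge0$ there are a reversible network and a class $\Gamma$ of depth $h=k$ with the following property. For each $\gamma\in(0,1)$ there are mass-action rate constants for which $\theta=k+\gamma$ for all $\delta\in(0,1)$.
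\end{thm}

\section{Applications to cyclic reaction networks}\label{S:app}

\subsection{The exact order of the mixing time}

The class introduced in \cite{FKY} consists of the mass-action networks
\begin{equation}\label{cyclic}
\emptyset=z_0\xrightarrow{\kappa_0}z_1\xrightarrow{\kappa_1}\cdots\xrightarrow{\kappa_{L-2}}z_{L-1}\xrightarrow{\kappa_{L-1}}\emptyset,\qquad z_i=\alpha_iA+\beta_iB,
\end{equation}
where $(\alpha_i)$ and $(\beta_i)$ are strictly increasing and the $\kappa_i$ are positive. For $1\le i\le L-1$ write
\[
v_i=(a_i,b_i):=z_i-z_{i-1},\qquad \theta_1:=\min_ia_i .
\]
If all $v_i$ are parallel, each class lies on a line of positive slope and the chain cannot travel along an axis. We therefore assume that the $v_i$ are not all parallel.

A \emph{walk} is a finite sequence in $\Z\times\Zp$ with increments in $\{\pm v_1,\dots,\pm v_{L-1}\}$. Define
\begin{equation}\label{hA}
h_A:=\min\Big\{\max_j(\omega_j)_A:\ \omega\text{ is a walk from }(0,0)\text{ to a point with negative first coordinate}\Big\},
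\end{equation}
and define $h_B$ by exchanging the species. Such walks exist: if $a_i/b_i<a_j/b_j$, take $b_j$ increments $v_i$ and then $b_i$ increments $-v_j$. The first increment of any walk from the origin is some $+v_i$, so $h_A\ge\theta_1$.

\begin{thm}\label{T:cyclic}
Consider \eqref{cyclic} with the $v_i$ not all parallel. There are finitely many communicating classes, and there are positive constants $c,C,N$ such that:
\begin{enumerate}
\item[(a)] $\E_x\tau_N\le C\big(x_A^{1+h_A}+x_B^{1+h_B}\big)$ for all $x$;
\item[(b)] $\P_x\big(X_A(t)\ge x_A/3\text{ for all }t\le c\,x_A^{1+h_A}\big)\ge1-Ce^{-cx_A}$ whenever $x_B\le\beta_{L-1}$.
\end{enumerate}
Consequently, for each $\delta\in(0,1)$ and all large $n$,
\[
c\,n^{1+h_A}\le\tmix(n,0)\le C_\delta\,n^{1+h_A}.
\]
Every class has $h=\max\{h_A,h_B\}$ and $\theta=h+1$.
\end{thm}

Part (a) also gives the first passage bound for both coordinates that was left open in \cite[Section 3.2]{FKY}.

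\subsection{Cutoff}

Put $a_L:=a_1$. Assumption 3.1 of \cite{FKY} requires $\beta_i=i$ and $a_i\ne a_{i+1}$ for all $1\le i\le L-1$. We keep only the first requirement.

\begin{thm}\label{T:cutoff}
Consider \eqref{cyclic} with $\beta_i=i$ for all $i$ and the $a_i$ not all equal. Then $h_A=\theta_1$. For $j=1,2$ let
\[
S_j:=\kappa_0\sum_{1\le i\le L-1:\ a_i=\theta_1}\frac{\kappa_{i-1}}{\kappa_i}\,(a_{i+1}-\theta_1)^j>0,
\]
and put
\[
t_n:=\frac{n^{1+\theta_1}}{(1+\theta_1)S_1},\qquad
\sigma_n:=\Big(\frac{S_2}{(2\theta_1+1)S_1^3}\Big)^{1/2}n^{\theta_1+1/2}.
\]
Then, with $\Phi$ the standard normal distribution function,
\[
\lim_{n\to\infty}\big\|P^{t_n+\lambda\sigma_n}((n,0),\cdot)-\pi\big\|_{\TV}=1-\Phi(\lambda)\qquad\text{for all }\lambda\in\R .
\]
In particular, $\tmix(n,0)=t_n+\big(\Phi^{-1}(1-\delta)+o(1)\big)\sigma_n$.
\end{thm}

\subsection{Examples}

\begin{example}
For $\emptyset\to A+B\to(k+2)A+(k+1)B\to\emptyset$ with $k\ge2$, the lower bound of \cite{FKY} has order $n$. Here $v_1=(1,1)$ and $v_2=(k+1,k)$. A walk from the origin whose first coordinate stays below $k$ can only use $\pm v_1$, while $kv_1-v_2=(-1,0)$. So $h_A=k$, and the true order is $n^{k+1}$.
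\end{example}

\begin{example}
For $\emptyset\to\alpha A+B\to(2\alpha-1)A+2B\to\emptyset$ with $\alpha\ge2$ and unit rate constants \cite[Example 3.2]{FKY}, we have $S_1=S_2=1$. Cutoff occurs at time $n^\alpha/\alpha$, with a window of order $n^{\alpha-1/2}$.
\end{example}

\begin{example}
The network $B\rightleftharpoons2B$, $\emptyset\rightleftharpoons A+B$ is not cyclic. At large states off the $A$-axis, a single step with a remainder $r\le x$ lowers $x!$. The path $(n,0),(n+1,1),(n+1,2),(n,1),(n-1,0)$ gives $D_4(n,0)\le n+1$. Hence $h\le1$ and $\tmix(x)\le|x|^{2+o(1)}$. This matches the lower bound $n^2$ of \cite[Example 3.1]{FKY}.
\end{example}

\section{Proof of Theorem \ref{T:general}}\label{S:proof1}

Let $m$ be the largest value of $|y|$ over all complexes. We use Dickson's lemma in three standard forms. Every sequence in $\Zp^d$ has a nondecreasing subsequence. Every subset has finitely many minimal elements. Every increasing sequence of upward closed sets stabilizes.

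For a large parameter $n$, put
\[
p(x):=\big(\log_n(1+x_i)\big)_{i\le d},\qquad\Omega_n(w,\eta):=\{x:\|p(x)-w\|_\infty<\eta\}.
\]
If $x\ge0$ and $x+v\ge0$, then
\begin{equation}\label{fact}
(x+v)!/x!\asymp n^{p(x)\cdot v},
\end{equation}
with constants depending only on $v$. So on $\Omega_n(w,\eta)$ an available reaction $y\to y'$ has rate between $cn^{w\cdot y-m\eta}$ and $Cn^{w\cdot y+m\eta}$. We first study $w\cdot X$ on one such set, and then combine finitely many directions $w$.

\subsection{Levels, heights and a finiteness lemma}

Fix $w\in[0,1]^d$. Let $\X:=(\Zp\cup\{\infty\})^d\times\R$, where the first factor has its usual compact topology. We call $u$ the \emph{level} of $(x,u)\in\X$. If $x\ge y$, the reaction $y\to y'$ gives a step
\[
(x,u)\to\big(x-y+y',\ u+w\cdot(y'-y)\big)\qquad\text{of \emph{height} }\ u-w\cdot y .
\]
By (R), it can be undone by steps of the same height. A path from a state $x$ is regarded as starting at $(x,0)$. Thus a state $z$ on it has level $w\cdot(z-x)$, and a step with remainder $r$ has height $w\cdot(r-x)$.

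Write $(x,u)\preceq(x',u')$ if $x\le x'$ and $u\ge u'$. Each reaction acts continuously and preserves this order. A \emph{box} is a set $\{x\ge x^0,\ u<s\}$ with $x^0\in\Zp^d$ and $s\in\R$. A set is \emph{simple} if it is a finite union of boxes. Simple sets are open and upward closed. The next lemma is akin to the bounded witness lemma of \cite{PDZL}.

\begin{lemma}\label{L:simple}
Let $U_0$ be a simple set containing $\{u<s_0\}$ for some $s_0$, and let $\mu\in\R$. The set $U$ of points from which $U_0$ can be reached by zero or more steps of height less than $\mu$ is simple.
\end{lemma}

\begin{proof}
For each box $\{x\ge x^i,u<s_i\}$ of $U_0$, allow an \emph{exit} of height $u+\mu-s_i$ from every point $(x,u)$ with $x\ge x^i$. Then $U_0$ is the set of points that have an exit of height less than $\mu$. A \emph{descent} is a sequence of reactions that either lowers the level or is followed by an exit. Its \emph{cost} is its largest height minus its initial level. The cost does not depend on the starting point, and the vectors $x$ admitting a given descent form a set $\{x\ge x^0\}$ with $x^0\in\Zp^d$.

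We claim that there is a finite list $\mathcal P$ of descents such that every $x$ admitting a descent admits one of minimal cost in $\mathcal P$. We build $\mathcal P$ from the empty list. Let $\mathcal D$ be the set of $x$ admitting a member of the current list, and suppose that the claim holds for all $x\in\mathcal D$. Let $b$ be the infimum of the costs of descents from vectors outside $\mathcal D$. Costs are bounded below, and if $b=\infty$ we are done. We show that otherwise $b$ is attained.

Suppose not. Let $\Sigma$ be the additive monoid generated by the drops in level of the members of $\mathcal P$ that have no exit. It meets each bounded interval in a finite set. Fix $x\notin\mathcal D$, and let $K$ be the set of points reachable from $(x,0)$ by steps of height at most $b$. No point of $K$ has negative level or an exit of height at most $b$. If $(z,u)\in K$ and $u>0$, the return path to $(x,0)$ is a descent of cost at most $b-u<b$. So $z\in\mathcal D$, and $z$ admits a member of $\mathcal P$ of cost at most $b-u$. That member stays in $K$ and so has no exit. Repeating this, we arrive at level exactly $0$. Hence all levels in $K$ belong to $\Sigma$.

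Every descent from $(x,0)$ has a first step or exit of height greater than $b$, and it is made from a point of $K$. Its height is an element of $\Sigma$ plus one of finitely many constants. It is therefore at least $b+\eps$, with $\eps>0$ independent of $x$. This contradicts the definition of $b$.

Add to $\mathcal P$ a descent of cost $b$ from a vector outside $\mathcal D$. It has minimal cost for every vector that it adds to $\mathcal D$, and $\mathcal D$ grows strictly. By Dickson's lemma the construction stops, which proves the claim.

A point of $U\setminus U_0$ has a descent with all heights less than $\mu$, hence one in $\mathcal P$. This descent either reaches $U_0$ or, by (R), reaches a point of $U$ whose level is lower by at least a fixed amount. Levels in $U\setminus U_0$ lie in $[s_0,\mu+m)$. So paths of bounded length suffice in the definition of $U$. For a given sequence of reactions and a given target box, the admissible starting points form a box.
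\end{proof}

\subsection{An occupation estimate in one direction}

\begin{lemma}\label{L:occ}
Given $w\in[0,1]^d$, $\rho\ge0$, $M,\eps>0$ and $a\in\R$, there is $\eta>0$ such that the following holds for all large $n$. Let $x$ be a state and $u(t):=w\cdot(X(t)-x)$. Let $\sigma\le n^M$ be a stopping time such that $X(t)\in\Omega_n(w,\eta)$ and $u(t)\in[-\rho,M]$ for all $t<\sigma$. Put
\[
I:=\E_x\int_0^\sigma n^{u(t)}\,dt .
\]
\begin{enumerate}
\item[(i)] $I\le n^\eps(1+\E_x\sigma)$.
\item[(ii)] If some path from $x$ has all heights at most $a$ and ends at a level less than $-\rho$, then $I\le n^{a+\eps}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (i) or (ii) fails along a sequence with $n\to\infty$ and $\eta\to0$. Pass to a subsequence along which the initial states $x_n$ are nondecreasing, and let $o:=\lim(x_n,0)\in\X$. For $S\subset\X$ put
\[
f_n(S):=\E_{x_n}\int_0^\sigma n^{u(t)}\mathbf 1_{\{(X(t),u(t))\in S\}}\,dt,\qquad\phi(S):=\lim\log_nf_n(S).
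\]
Limits are taken along a fixed nonprincipal ultrafilter. Then $\phi(S\cup S')=\max\{\phi(S),\phi(S')\}$, and $\phi^*:=\phi(\X)$ is finite by the assumed failure. If a reaction is available on $S$, the expected number of its firings from $S$ during $[0,\sigma]$ is
\begin{equation}\label{flux}
n^{o(1)}\int_Sn^{-\text{height}}\,df_n .
\end{equation}

\emph{Step 1: the set of maximizers.} Let $F$ be the set of points all of whose neighbourhoods $S$ satisfy $\phi(S)=\phi^*$. The measures $f_n$ live on the compact set $\{-\rho\le u\le M\}$, so $F$ is a nonempty compact subset of it. Every compact set disjoint from $F$ has a neighbourhood $S$ with $\phi(S)<\phi^*$. Put
\[
F^\downarrow:=\{\xi:\ \xi\preceq\zeta\text{ for some }\zeta\in F\},\qquad O:=\X\setminus F^\downarrow .
\]
The set $O$ is open and upward closed, so it is a union of boxes. It contains $\{u<-\rho\}$. Let $\mu\in[-\rho-m,\infty]$ be the infimum of the heights of steps from $F^\downarrow$ to $O$. By (R), no step of height less than $\mu$ leaves $O$. We shall prove that
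\begin{equation}\label{maxp}
o\in F^\downarrow\qquad\text{and}\qquad\phi^*\le\mu .
\end{equation}
This gives the desired contradiction. Indeed, $o\in F^\downarrow$ yields a point of $F$ with level at most $0$. So $\phi^*\le\lim\log_n(1+\E_{x_n}\sigma)$, and (i) cannot fail. In case (ii), the path given for the first of the states $x_n$ can be fired from $o$. It leads from $F^\downarrow$ to $O$, so $\phi^*\le\mu\le a$.

\emph{Step 2: the case $\mu=\infty$.} Suppose that $o\in O$. Then for some $\gamma>0$ we have $(x_n,\gamma)\in O$ for all large $n$. No step leaves $O$, so $(z,u+\gamma)\in O$ for every point $(z,u)$ visited by the chain. A point $\zeta\in F$ is a limit of visited points, and those close enough to $\zeta$ satisfy $(z,u+\gamma)\preceq\zeta$. Thus $\zeta\in O$, which is false.

\emph{Step 3: a cut when $\mu<\infty$.} Choose steps from $F^\downarrow$ to $O$ that use one reaction and have heights nonincreasing to $\mu$. After passing to a subsequence, their starting points are nondecreasing for $\preceq$. The limiting step starts in the closed set $F^\downarrow$ and ends in the upward closed set $O$. Replacing its starting point by a point of $F$ above it, we obtain a step
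\[
\zeta\to\zeta'\quad\text{of height }\mu,\qquad\zeta\in F,\quad\zeta'\in O .
\]
Take a simple set $U_0\subset O$ that contains $\{u<-\rho\}$ and $\zeta'$, and also $o$ if $o\in O$. Let $U$ be given by Lemma \ref{L:simple}. Then $U\subset O$, and by (R) every step leaving $U$ has height at least $\mu$. For small $\iota>0$ we count the crossings of
\[
U^\iota:=\{(x,u):(x,u+\iota)\in U\}.
\]

Points $(x,u)$ close enough to $\zeta$ satisfy $(x,u+\iota)\preceq\zeta$, so they lie outside $U^\iota$. For small $\iota$, points near $\zeta'$ lie in $U^\iota$. By \eqref{flux}, the expected number of entrances into $U^\iota$ is at least $n^{\phi^*-\mu-o(1)}$.

Since $U$ is simple, it has the form $\{u<s(x)\}$ with $s$ locally constant. Hence the set of points from which a given reaction leaves $U$ is a finite union of nonempty sets $J\times[u_1,u_2)$ with $J$ compact. On each of them the height is at least $\mu$. The compact set $J\times\{u_1\}$ lies in $U$ and so misses $F$. Thus, for some $\gamma>0$,
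\[
\phi\big(J\times[u_1-\gamma,u_1+\gamma]\big)\le\phi^*-\gamma .
\]
The corresponding steps leaving $U^\iota$ start in $J\times[u_1-\iota,u_2-\iota)$. Take $\iota$ smaller than each of the finitely many numbers $\gamma$. In \eqref{flux}, levels up to $u_1+\gamma$ contribute an exponent at most $\phi^*-\gamma-\mu+\iota$. Higher levels contribute at most $\phi^*-\mu-\gamma$. So the expected number of departures from $U^\iota$ has exponent strictly less than $\phi^*-\mu$.

Along every trajectory,
\[
\#\text{entrances}\le\#\text{departures}+\mathbf 1_{\{(x_n,0)\notin U^\iota\}} .
\]
If $o\in O$, the indicator vanishes for small $\iota$ and large $n$, which is impossible. Hence $o\in F^\downarrow$, and the same inequality forces $\phi^*-\mu\le0$. This proves \eqref{maxp}.
\end{proof}

\subsection{Reduction to finitely many directions}

The next lemma is due in substance to \cite[Section 2]{OAI}. Versions with a margin appear in \cite{CC,PDZL}. Appendix \ref{A:affine} proves this formulation.

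\begin{lemma}\label{L:affine}
Let $T>0$, and let $E:[0,T]^d\to(0,\infty)$ be any function. There are finitely many functions $\ell_k(x)=w_k\cdot x+c_k(n)$, with $w_k\in[0,T]^d$ independent of $n$, such that:
\begin{enumerate}
\item[(i)] one slope is $(T,\dots,T)$, and $c_k(n)=O(n^{T-\eps})$ for some $\eps>0$;
\item[(ii)] if $n\to\infty$ and $x\in\Zp^d$ vary along a sequence with $p(x)\to p\in[0,T]^d$ and $\ell_k(x)\ge\max_j\ell_j(x)-\log n$, then $\|p-w_k\|_\infty<E(w_k)$.
\end{enumerate}
\end{lemma}

We apply it with $T=1$ and a tolerance $E$ chosen below. Put $G:=\max_k\ell_k$ and
\[
Z_k:=\{x\in\Gamma:\ n/4\le|x|\le4n,\ \ \ell_k(x)\ge G(x)-\log n\}.
\]
By (i), (ii) and compactness,
\begin{equation}\label{zones}
G(x)=|x|+o(n)\ \text{ uniformly in }x,\qquad Z_k\subset\Omega_n(w_k,E(w_k))\ \text{ for large }n .
\end{equation}
A jump changes $G$ and each $\ell_k$ by at most $m$. On $\{|x|\le4n\}$ the total rate is $O(n^m)$.

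\begin{lemma}\label{L:noclimb}
Let $\vartheta\in\R$ and $H:=2\vartheta^++3m+2$. Suppose that each $E(w)$ is at most the $\eta$ of Lemma \ref{L:occ}(i) for $(\rho,M,\eps)=(0,H,1)$. Uniformly over $x\in\Gamma$ with $n/2\le|x|\le2n$, the following has $\P_x$-probability $1-o(1)$. Whenever $t\le n^\vartheta$, $G(X)\ge G(x)-1$ on $[0,t]$, and $\ell_k(X(t))=G(X(t))$, we have
\begin{equation}\label{noclimb}
G(x)-1-H<\ell_k(X(s))\le G(X(s))<G(x)+H\qquad\text{for all }s\le t .
\end{equation}
\end{lemma}

\begin{proof}
Start from a point of $Z_k$. Stop at time $n^\vartheta$, on leaving $Z_k$, or when the $w_k$-level leaves $[0,H)$, whichever comes first. By Lemma \ref{L:occ}(i), the expected time spent at levels at least $H-m$ is $O(n^{m-H+1+\vartheta^+})$. So we stop at a level at least $H$ with probability $O(n^{2m-H+1+\vartheta^+})$.

Apply this at time $0$ and at each jump time before $n^\vartheta$ and before $|X|$ leaves $[n/4,4n]$. The expected number of these times is $O(n^{m+\vartheta^+})$. Any rise of $\ell_k$ can be measured from the lowest point that precedes it. Hence, with probability $1-O(1/n)$, no $\ell_k$ rises by $H$ or more during an interval of this period that is spent in $Z_k$.

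On this event we argue by induction over the jumps. Suppose that $G(X)<G(x)+H$ on $[0,t)$. Then $G(X)=G(x)+O(1)$ on $[0,t]$, so $|X|$ stays in $[n/3,3n]$. Suppose that $\ell_k(X(s))\le\ell_k(X(t))-H$ for some $s<t$, and take $s$ in the last holding interval with this property. Then $\ell_k(X)\ge G(x)-1-H-m$ on $[s,t]$. So $X$ stays in $Z_k$ while $\ell_k$ rises by $H$, which we have excluded. Thus $\ell_k(X(s))>G(X(t))-H$ for all $s\le t$. This gives the first inequality in \eqref{noclimb}, and the case $s=0$ gives $G(X(t))<G(x)+H$.
\end{proof}

\subsection{Putting the estimates together}

\begin{proof}[Proof that $h$ is finite]
The first remainder of any path gives $h\ge-m$. If $D_R(x)<\infty$, then $D_R(x)=O(|x|^{mR})$. So it suffices to find $R$ with $D_R(x)<\infty$ for all large $x\in\Gamma$. Otherwise there are $x^j\in\Gamma$ with $|x^j|\to\infty$ and $D_j(x^j)=\infty$. We may assume that each coordinate of $x^j$ is constant or strictly increasing. A fixed sequence of reactions leading from $x^2$ to $x^1$ takes $x^j$ to $x^j-(x^2-x^1)$. For large $j$ this state has a smaller factorial, a contradiction.
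\end{proof}

\begin{proof}[Proof of part (a)]
Choose $a>h$ and $\eps>0$ with $\vartheta:=b-1=a+4\eps$. Choose $R$ such that $D_R(x)\le|x|^a$ for all large $x\in\Gamma$. Let $V:=\{v\in\Z^d:\|v\|_1\le2mR\}$ and
\[
\rho_w:=\tfrac12\min\big(\{\eps\}\cup\{|w\cdot v|:\ v\in V,\ w\cdot v\ne0\}\big).
\]
Let $H$ be as in Lemma \ref{L:noclimb}, and put $M:=2H+1$. Choose $E(w)\le\rho_w/(2mR)$ small enough for Lemma \ref{L:noclimb}, and for Lemma \ref{L:occ}(ii) with parameters $\rho_w,M,\eps$ and $a+\eps$. By \eqref{fact} and \eqref{zones}, for large $n$, $x\in Z_k$ and $v\in V$ with $x+v\ge0$,
\begin{equation}\label{signs}
(x+v)!<x!\ \Rightarrow\ w_k\cdot v\le0,\qquad\quad(x+v)!\le x!\,|x|^a\ \Rightarrow\ w_k\cdot v\le a+\eps .
\end{equation}
Write $\rho_k:=\rho_{w_k}$ and $Z_k':=Z_k\cap\{n/3\le|x|\le3n\}$.

\emph{Step 1: from each $x\in Z'_k$ there is a path with $w_k$-heights at most $a+\eps$ that ends below level $-\rho_k$.} Let $x^0=x$, and let $x^{i+1}$ be the endpoint of a path realizing $D_R(x^i)$. Suppose that $\ell_k(x^i)=\ell_k(x)$ and $G(x^i)\le G(x)$. Then $x^i\in Z_k$ by \eqref{zones}. By \eqref{signs}, the next path has heights at most $a+\eps$, and $\ell_k(x^{i+1})\le\ell_k(x)$. If $\ell_j$ is maximal at $x^{i+1}$, it is within $O(1)$ of the maximum at $x^i$, so $x^i\in Z_j$. Hence $G(x^{i+1})=\ell_j(x^{i+1})\le\ell_j(x^i)\le G(x)$. The factorials $x^i!$ decrease strictly, so eventually $\ell_k$ decreases strictly. It then drops by at least $2\rho_k$.

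\emph{Step 2: $G$ drops by one in time $n^\vartheta$.} A \emph{$k$-round} starts in $Z'_k$. It lasts until the $w_k$-level, measured from its start, leaves $[-\rho_k,M]$, or $X$ leaves $Z'_k$, or time $n^M$ has passed. By Step 1 and Lemma \ref{L:occ}(ii), its mean duration is at most $n^{\rho_k+a+2\eps}=o(n^\vartheta)$.

Let $n/2\le|x|\le2n$. For each $k$, run consecutive $k$-rounds from time $0$ as long as they can start, up to $\lfloor M/\rho_k\rfloor+1$ of them. With probability $1-o(1)$ all these rounds end before time $n^\vartheta$ and the event of Lemma \ref{L:noclimb} holds. Suppose in addition that $G(X)\ge G(x)-1$ on $[0,n^\vartheta]$. By \eqref{noclimb}, for some $k$ the chain stays in $Z'_k$ and $\ell_k$ stays in an interval of length $M$. Then all $\lfloor M/\rho_k\rfloor+1$ rounds take place and each lowers $\ell_k$ by more than $\rho_k$. This is impossible.

Define a \emph{trial} from $x$ by running until $G<G(x)-1$, or $G\ge G(x)+H$, or time $n^\vartheta$. The preceding argument and Lemma \ref{L:noclimb} show that it ends in the first way with probability $1-o(1)$. Its increment $\Delta G$ is always at most $H+m$. So for large $n$,
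\begin{equation}\label{trial}
\E_xe^{\Delta G}\le e^{-1/2},\qquad\text{and hence}\qquad\E_x\Delta G\le-\tfrac12 .
\end{equation}

\emph{Step 3: summing over scales.} A \emph{stage} from $x$ uses $n=|x|$ and repeats trials until one ends with $|X|\notin[n/2,2n]$. By \eqref{zones}, \eqref{trial} and optional stopping, the expected number of trials is $O(n)$. For the same reasons, the stage ends above $2n$ with probability at most $e^{-n/2}$. Its endpoint $x'$ always satisfies $|x'|\le3n$. So its mean duration is at most $C|x|^b$, and there are $c>0$ and $N$ such that $\E_x|x'|^b\le(1-c)|x|^b$ for $|x|>N$. Run stages until one ends in $\{|x|\le N\}$. The expected sum of $|\cdot|^b$ over their starting points is at most $|x|^b/c$. Therefore $\E_x\tau_N\le C|x|^b/c$.
\end{proof}

\begin{proof}[Proof of part (b)]
Put $\eps:=(b'-b)/4$ and $a:=b+3\eps$. For each $w$, consider the states that admit a path with $w$-heights at most $a$ ending at a negative level. They form an upward closed set. By Dickson's lemma, each of them admits such a path from one finite list $\mathcal P_w$ of reaction sequences.

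By \eqref{fact} we can choose $E(w)\le\eps/m$ so small that, for large $n$, each member of $\mathcal P_w$ fired from $x\in\Omega_n(w,E(w))$ lowers the factorial and has $\max_jr_j!/x!<n^{b'}$. We also take $E(w)$ small enough for Lemma \ref{L:noclimb} with $\vartheta=b$, and for Lemma \ref{L:occ}(i) with $\rho=0$, $M=a+m$ and $\eps$. Let $R$ bound the lengths in the finitely many lists $\mathcal P_{w_k}$.

Let $n=|x|$ be large, let $D_R(x)\ge n^{b'}$, and let $\ell_k$ be maximal at $x$. Then no path from $x$ with $w_k$-heights at most $a$ reaches a negative level. Let $\sigma$ be the earliest of $n^b$, the exit time from $Z_k$, and the time of the first step of height greater than $a$. Before $\sigma$ the level $u$ lies in $[0,a+m]$, and steps of height greater than $a$ have total rate $O(n^{u-a+\eps})$. By Lemma \ref{L:occ}(i), such a step occurs at $\sigma$ with probability $O(n^{b-a+2\eps})=O(n^{-\eps})$.

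If it does not occur, then $G(X)\ge\ell_k(X)\ge G(x)$ on $[0,\sigma]$. On the event of Lemma \ref{L:noclimb} we also have $G(X)<G(x)+H$ there. So $X(\sigma)\in Z_k$, which forces $\sigma=n^b$. Thus $|X|=n+o(n)$ on $[0,n^b]$.
\end{proof}

\section{Proofs of Theorems \ref{T:cyclic} and \ref{T:cutoff}}\label{S:proof2}

Write $(\alpha,\beta):=z_{L-1}$. At a state $x\ge z_i$, and for $j<i$, the ratio of the rates of the reactions with sources $z_j$ and $z_i$ is
\begin{equation}\label{ratio}
\frac{\kappa_j}{\kappa_i}\,\frac{(x-z_i)!}{(x-z_j)!}=O\big(x_A^{-(\alpha_i-\alpha_j)}\big),\qquad\text{uniformly in }x_B .
\end{equation}

Paths and walks are related in two ways. The steps with remainder $r$ form a cycle through the states $r+z_i$, one of which is $r$. The cycles of $r$ and $r+v_i$ share the state $r+z_i$. This gives:
\begin{quote}
(W1) If $\omega$ is a walk from the origin and $x+\omega_j\ge0$ for all $j$, there is a path from $x$ to the endpoint of $x+\omega$ whose remainders are among the $x+\omega_j$.
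\end{quote}
Consecutive remainders of a path differ by some $z_i-z_j$. This gives:
\begin{quote}
(W2) The remainders of a path can be interpolated by a walk that is monotone between consecutive remainders.
\end{quote}

\subsection{Occupation times near the axis}

On a fixed finite set, Lemma \ref{L:occ} holds without the factor $n^\eps$. We identify $\xi\in\Z\times\Zp$ with the state $(n,0)+\xi$ for large $n$. The step from $\xi$ with source $z_i$ has height $\xi_A-\alpha_i$.

\begin{lemma}\label{L:finite}
Fix a finite set $Q\subset\Z\times\Zp$, and a path from $\xi\in Q$ to some $\xi'$ with heights at most $a$. Start $X$ at $\xi$, and let $\sigma$ be a stopping time not exceeding the exit time from $Q$. Put $f_n(\zeta):=n^{\zeta_A}\,\E\int_0^\sigma\mathbf 1_{\{X(t)=\zeta\}}dt$. Then for large $n$,
\[
\max_\zeta f_n(\zeta)\le C\big(n^a+f_n(\xi')\big),
\]
with $C$ independent of $n$ and $\sigma$.
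\end{lemma}

\begin{proof}
All classes are infinite, so $f_n^*:=\max f_n$ is finite. Suppose that $f_n^*/(n^a+f_n(\xi'))\to\infty$ along a sequence. We may assume that $f_n/f_n^*$ converges. The support $F$ of the limit is finite and nonempty, and $\xi'\notin F$. Let $\mu$ be the least height of a step leaving $F$. By (R), steps entering $F$ also have height at least $\mu$.

A step of height $j$ from $\zeta$ is taken $\asymp f_n(\zeta)n^{-j}$ times on average. So the expected number of departures from $F$ is at least $cf_n^*n^{-\mu}$, while that of entrances is $o(f_n^*n^{-\mu})$. Departures exceed entrances by at most $\mathbf 1_{\{\xi\in F\}}$. Hence $\xi\in F$ and $f_n^*=O(n^\mu)$. The given path then leaves $F$, so $\mu\le a$, a contradiction.
\end{proof}

Say that a path \emph{climbs} if it has remainders $r_i,r_j$ with $i<j$ and $(r_j)_A\ge(r_i)_A+h_A$. Climbing of a walk is defined in the same way.

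\begin{lemma}\label{L:trap}
There are $K,c>0$ with the following property. From any $x$ with $x_B\le\beta$ and $x_A$ large, the chain stays within distance $K$ of $x$ up to time $c\,x_A^{h_A}$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
We first show that a path from $x$ that does not climb stays within a fixed distance $K$ of $x$. The walk $\omega$ given by (W2) does not climb either, and $(\omega_0)_B\le\beta$. Cut it at the times when its second coordinate reaches a new strict minimum. There are at most $\beta$ cuts. Each piece, translated to start at the origin, is a walk whose first coordinate stays below $h_A$. By \eqref{hA}, that coordinate never becomes negative. At most $\alpha$ is lost at each cut, so
\[
-\alpha\beta\le(\omega_j-\omega_0)_A<h_A .
\]
These bounds hold for every walk from $\omega_0$ that does not climb. One such walk is $\omega_0,\dots,\omega_j$ followed by $\lfloor(\omega_j)_B/b_1\rfloor$ increments $-v_1$. So $(\omega_j)_B$ is bounded as well. This proves the existence of $K$.

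Let $T:=c\,x_A^{h_A}$. Only boundedly many steps stay in the $K$-ball around $x$. Fix one, with remainder $r$, and restart the chain just after it is first taken. The state $r$ can then be reached by steps with remainder $r$. Apply Lemma \ref{L:finite} with $n=r_A$, target $r$, and $a=0$, stopping after time $T$ or on leaving the ball. It gives $\max f_n\le C(1+T)$. So the expected number of steps of height at least $h_A$ is $O((1+T)x_A^{-h_A})$. Leaving the ball requires a climb. Summing over the initial steps, the probability of leaving by time $T$ is $O(c+x_A^{-h_A})$, which is at most $1/2$ for small $c$.
\end{proof}

\subsection{The order of the mixing time}

\begin{proof}[Proof of Theorem \ref{T:cyclic}]
\emph{Classes.} Let $|x|$ be large. If $x\ge z_{L-1}$, the reaction $z_{L-1}\to\emptyset$ gives $D_1(x)\le1$. Otherwise one coordinate is bounded, say $x_B<\beta$. Then (W1), applied to an optimal walk in \eqref{hA}, gives $D_R(x)=O(|x|^{h_A})$ for a fixed $R$. So every class has $h\le\max\{h_A,h_B\}$. Also, a minimizer of $x!$ in any class lies in a fixed finite set, so there are finitely many classes.

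\emph{Part (a).} Let $M:=h_A+2\alpha+1$, $J:=M+\alpha+1$ and $Q:=\{0,\dots,M\}\times\{0,\dots,J\beta\}$. A \emph{round} from $(n,b)$ runs until the chain is outside $(n,0)+Q$, which is immediate if $b>J\beta$. If then $X_B>J\beta$, the round continues for $J$ more jumps. Both coordinates change by a bounded amount in a round.

By (W1), Lemma \ref{L:finite} applies to the first part of the round with $a=h_A$ and $\xi'\notin Q$. So that part has mean duration $O(n^{h_A})$. It ends with $X_A>n+M$ with probability $O(n^{h_A-M+2\alpha})=O(1/n)$. The further jumps take mean time at most $J/\kappa_0$. By \eqref{ratio}, with probability $1-O(1/n)$ they all use $z_{L-1}\to\emptyset$. Hence a round lowers $X_A$ with probability $1-O(1/n)$. For $n$ larger than some $N_0$ it follows that
\[
\E\,\Delta X_A\le-\tfrac12,\qquad\E\,\Delta\big(X_A^{1+h_A}\big)\le-cn^{h_A},\qquad\E\,\Delta\big(e^{X_B}\big)\le C .
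\]
For the last bound, note that $X_B$ stays bounded if $b\le J\beta$. Otherwise it decreases with probability $1-O(1/n)$, so that $\E e^{\Delta X_B}\le1$.

Run rounds from $x$ until $X_A\le N_0$, and call the final time $\tau$. Optional stopping shows that the expected number of rounds is at most $2x_A$, and that
\[
\E_x\tau\le Cx_A^{1+h_A},\qquad\E_xe^{X_B(\tau)}\le e^{x_B}+Cx_A .
\]
In particular, $\E_xX_B(\tau)^j\le C_j(x_B+\log(2+x_A))^j$ for each $j\ge1$. Now repeat the argument from $X(\tau)$ with the species exchanged. This takes mean time at most $C(x_B+\log(2+x_A))^{1+h_B}$. It ends at a state $x'$ with $x'_B$ bounded and $\E e^{x'_A}\le C(1+|x|)$. All moments of $|x'|$ are thus polylogarithmic in $|x|$. By Theorem \ref{T:general}(a), applied to the finitely many classes, so is the mean remaining time to reach $\{|x|\le N\}$. This proves (a).

\emph{Part (b).} Let $n=x_A$, which we may assume large. We define new rounds, and run them until one ends with $X_A\le n/2$. From a state with $X_B>\beta$, a round is a single jump. From any other state, it lasts until the chain leaves the $K$-ball of Lemma \ref{L:trap}. Call a round of the second kind \emph{long} if it lasts at least $c(n/2)^{h_A}$. At the ends of rounds consider
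\[
Y:=X_A-(\alpha+1)X_B+\Lambda\cdot\#\{\text{long rounds so far}\}.
\]
Its increments are bounded. Their conditional mean is at least $1/2$, by \eqref{ratio} for the first kind of round, and by Lemma \ref{L:trap} for the second kind if $\Lambda$ is a large constant. So $e^{-\gamma Y}$ is a supermartingale for some $\gamma>0$. With probability at least $1-Ce^{-\gamma n/4}$, $Y$ therefore stays above $3n/4$. On this event at least $n/(4\Lambda)$ long rounds occur before we stop, and $X_A\ge n/3$ until then. This proves (b).

\emph{Consequences.} The bounds on $\tmix(n,0)$ follow from (a), (b) and \eqref{hitmix}, since there are finitely many stationary distributions to consider. If $a_i/b_i<a_j/b_j$, then $b_i$ increments $v_j$ followed by $b_j$ increments $-v_i$ raise $x_A$ and restore $x_B$. Using (W1) and the reaction $z_{L-1}\to\emptyset$, we see that each class has infinitely many states with $x_B\le\beta$. By (b) and symmetry, $\theta\ge1+\max\{h_A,h_B\}$. Corollary \ref{C:mix} and the bound $h\le\max\{h_A,h_B\}$ now give the last assertion.
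\end{proof}

\subsection{The cutoff profile}

\begin{proof}[Proof of Theorem \ref{T:cutoff}]
Write $q:=\theta_1$. If $a_i=q<a_j$, the walk with increments $v_i,-v_j$ shows that $h_A=q$. Some minimal $a_i$ is followed cyclically by a larger one, so $S_1,S_2>0$.

\emph{One excursion.} At a state with $x_A$ large, call the reaction with source $z_{\min\{x_B,L-1\}}$ \emph{principal}, and call any other firing an \emph{error}. By \eqref{ratio}, a jump is an error with probability $O(x_A^{-q})$. From bounded $x_B$, principal reactions reach the axis in boundedly many jumps. So an excursion from $(l,0)$ has bounded length up to its fourth error. For $j\le4$, it contains at least $j$ errors with probability $O(l^{-jq})$.

Without errors, the excursion visits the states $(l,0)+z_i$ and returns to $(l,0)$. Suppose that its only error is to fire $z_{i-1}\to z_i$ at $(l,0)+z_i$. By \eqref{ratio}, this has probability
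\[
\frac{\kappa_{i-1}}{\kappa_i}\,l^{-a_i}\,(1+O(1/l)).
\]
If $i\le L-2$, the error leads to $(l+a_i-a_{i+1},0)+z_{i+1}$. If $i=L-1$, the next principal reaction leads to $(l+a_{L-1}-a_1,0)+z_1$. In both cases the excursion ends at $(l+a_i-a_{i+1},0)$. Apart from these excursions with $a_i=q$, the excursions with errors have total probability $O(l^{-q-1})$.

\emph{Many excursions.} Replace each excursion with four or more errors by an immediate return to its starting point. Let $\xi_k$ be the $A$-coordinate after $k$ excursions of this modified chain, and let $\nu$ be the first $k$ with $\xi_k\notin(n^{2/3},2n)$. Put $D:=(1+q)S_1/\kappa_0$ and $k_n:=n^{1+q}/D$. Given $\xi_k=l$ and $k<\nu$, the next increment of $\xi^{1+q}$ is $O(l^q)$. It has
\[
\text{mean }\ -D+O(1/l)\qquad\text{and variance }\ \frac{(1+q)^2S_2}{\kappa_0}\,l^q\,(1+O(1/l)).
\]
So for a martingale $M$ stopped at $\nu$, and all $k\le\min\{\nu,2k_n\}$,
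\begin{equation}\label{decomp}
\xi_k^{1+q}=n^{1+q}-Dk+M_k+O(n^{q+1/3}).
\end{equation}
Doob's inequality gives $\max_{k\le2k_n}|M_k|=O_{\P}(n^{q+1/2})$. Hence, with probability tending to one, $\nu<2k_n$ and $\xi_\nu\le n^{2/3}$. Since $n^{2(1+q)/3}=o(n^{q+1/2})$,
\[
\nu=k_n+M_\nu/D+o_{\P}(n^{q+1/2}).
\]
Inserting \eqref{decomp} in the conditional variances gives, in probability,
\[
\frac{\langle M\rangle_{\lfloor2k_n\rfloor}}{n^{2q+1}}\to\frac{(1+q)^2S_2}{\kappa_0D}\int_0^1(1-u)^{q/(1+q)}\,du=\frac{(1+q)^2S_2}{(2q+1)S_1}.
\]
The increments of $M$ are uniformly $o(n^{q+1/2})$. By the martingale central limit theorem \cite[Corollary 3.1]{HH}, $M_\nu/n^{q+1/2}$ is asymptotically centred normal with this variance.

The probability that any of these excursions was replaced is $O(n^{1+q-8q/3})+o(1)=o(1)$. Let $T$ be the time of the $\nu$th return. The holding times on the axis are independent exponentials of rate $\kappa_0$, independent of the jump chain. They contribute $\nu/\kappa_0+O_{\P}(n^{(1+q)/2})$ to $T$. Off the axis the total rate is at least $cn^{2/3}$, so the other holding times contribute $O_{\P}(n^{q+1/3})$. Therefore $(T-t_n)/\sigma_n$ converges to a standard normal variable.

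\emph{Total variation.} With probability tending to one, $X_A\ge n^{2/3}-C$ up to time $T$. The stationary mass of this region tends to zero. So the distance at time $t_n+\lambda\sigma_n$ is at least $1-\Phi(\lambda)-o(1)$. By Theorem \ref{T:cyclic}(a), $\tau_N\le T+O_{\P}(n^{2(1+q)/3})=T+o_{\P}(\sigma_n)$. Inequality \eqref{hitmix} with $s=\log n$ gives the matching upper bound.
\end{proof}

\section{Proof of Theorem \ref{T:optimal}}\label{S:proof3}

For $k=0$ take the network
\[
\emptyset\rightleftharpoons A+B\rightleftharpoons2B,\qquad B\rightleftharpoons A+2B\rightleftharpoons3B .
\]
Give $A+B\to\emptyset$ the rate constant $1+2\gamma$, give $A+B\to2B$ the rate constant $2$, and set the others to $1$. The jumps from $(a,b)$ are
\[
\begin{array}{c|cccc}
\text{jump}&(1,1)&(-1,-1)&(-1,1)&(1,-1)\\\hline
\text{rate}&1+b&ab(b+2\gamma)&ab(b+1)&b(b-1)^2
\end{array}
\]
Put $S:=a+b$. The states with $S$ even form a class $\Gamma$. While $A$ is consumed, $b$ performs a nearly critical random walk, and $\gamma$ controls how often it visits $0$.

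Let $\A$ be the generator. Define $g(0)=0$ and $g(b+1)-g(b)=\Delta_b:=\prod_{j=1}^b\frac{j+2\gamma}{j+1}$. Then $\Delta_b\asymp(1+b)^{2\gamma-1}$ and $g(b)\asymp b^{2\gamma}$. Direct computation gives
\begin{align*}
\A g&=(1+b)\Delta_b-b(b-1)^2\Delta_{b-1},\\
\A S&=2(1+b)-2ab(b+2\gamma),\\
\A b^2&=ab\big(4(1-\gamma)b+1+2\gamma\big)+(1+b)(2b+1)-b(b-1)^2(2b-1).
\end{align*}
In particular, $\A g=1$ when $b=0$, and $-Cb^{2+2\gamma}\le\A g\le C$ everywhere.

\emph{Upper bound.} Let $W:=3S+b^2$. Then $\A W=7$ when $b=0$, and $\A W\le-cb^2W$ when $b\ge1$ and $S$ is large. By concavity, $\A W^\gamma\le\gamma W^{\gamma-1}\A W$. Hence for a large constant $K$ there is $N$ such that
\[
V:=KW^\gamma-g\asymp W^\gamma,\qquad\A V\le-\tfrac12\quad\text{on }\{S>N\}.
\]
After increasing $N$, on $\{b\ge1,\ S>N\}$ we also have
\[
\A\log W\le-c,\qquad\A\big(S+\tfrac12\mathbf 1_{\{a=0\}}\big)\le0 .
\]
For the last inequality, the drift is $\A S\le0$ if $a\ge2$. It is $-b^2+O(b)$ if $a=1$, and $-b^3/2+O(b^2)$ if $a=0$.

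Start from any state with $S=n$. The last two inequalities show that the chain reaches $\{b=0\}\cup\{S\le N\}$ in mean time $O(\log n)$, with $\sup S=O_{\P}(n)$ on the way. At that moment $V=O_{\P}(n^\gamma)$. The drift of $V$ and the maximal inequality for supermartingales then give
\begin{equation}\label{exup}
\tau_N=O_{\P}(n^\gamma),\qquad\sup_{t\le\tau_N}S(t)=O_{\P}(n),
\end{equation}
uniformly over the starting states.

\emph{Lower bound.} Start from $(n,0)$ with $n$ even. Let $\sigma$ be the first time at which $b\ge\eps\sqrt n$ or $|S-n|\ge n/2$. For small fixed $\eps$ and large $n$, we have $a\ge n/3$ and $\A b^2\ge c(ab^2+1+b)$ before $\sigma$. So the jumps that change $S$ have total rate at most $C\A b^2$. By Dynkin's formula, with all variables evaluated at time $t\wedge\sigma$,
\[
\E|S-n|\le C\,\E b^2\le C'n^{1-\gamma}\,\E g(b)\le C''n^{1-\gamma}t .
\]
At time $\sigma$ we have $|S-n|+b^2\ge cn$. Hence
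\begin{equation}\label{exlow}
\P(\sigma\le t)\le Ctn^{-\gamma}.
\end{equation}
As in Corollary \ref{C:mix}, \eqref{exup} and \eqref{exlow} give $\theta=\gamma$.

\emph{General $k$.} For $k\ge1$ introduce species $U$ and $U'$. Add $U$ to both sides of every reaction above, and add $kA+U\rightleftharpoons U'$ with unit rate constants. Take the class of the state that consists of one molecule of $U$. The new chain is the old one, interrupted at rate $a(a-1)\cdots(a-k+1)$ by independent exponential pauses of mean one. By \eqref{exup}, it reaches a fixed finite set in time $O_{\P}(n^{k+\gamma})$. Before $\sigma$, pauses occur at rate at least $cn^k$ on the old clock. By \eqref{exlow} and the law of large numbers, for each $\gamma'<\gamma$ the new chain started from $nA+U$ keeps $a\ge n/4$ up to time $n^{k+\gamma'}$ with probability tending to one. So $\theta=k+\gamma$.

Finally, the depth does not depend on $\gamma$. Corollary \ref{C:mix} gives $h^+\le k+\gamma\le(h+1)^+$ for all $\gamma\in(0,1)$, and so $h=k$. \qed

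\appendix

\section{Table of notations}\label{A:table}

\begin{center}
\begin{tabular}{c|l}
Symbol&Meaning\\\hline
$\tau_N$&hitting time of $\{|x|\le N\}$\\
$D_R(x)$, $h$, $\theta$&local barrier, depth, and mixing exponent of a class\\
$m$&largest number of molecules in a complex\\
$p(x)$, $\Omega_n(w,\eta)$&exponent vector of $x$, and the states with $p(x)$ near $w$\\
$\ell_k$, $G$, $Z_k$&affine functions, their maximum, and the set where $\ell_k$ is nearly maximal\\
$v_i=(a_i,b_i)$&differences of consecutive complexes in \eqref{cyclic}\\
$\theta_1$, $h_A$, $h_B$&$\min_ia_i$, and the barriers along the two axes
\end{tabular}
\end{center}

\section{Proof of Lemma \ref{L:affine}}\label{A:affine}

We follow the construction of \cite{OAI} and use induction on $d$. A function is called \emph{nearly maximal} in a family if it is within $\log n$ of the family's maximum along the sequence under consideration.

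\emph{Step 1: a family for each value of $\max_ip_i$.} For $t\in[0,T]$ we construct $\rho_t>0$ and a finite family $\mathcal L_t$ that contains $t|x|$. Its slopes lie in $[0,t]^d$, its offsets are $O(n^{t-2\rho_t})$, and it satisfies (ii) whenever $|\max_ip_i-t|<\rho_t$. If $t=0$ or $d=1$, the single function $t|x|$ suffices.

Otherwise call $t|x|$ the function of type $0$, put $t_0:=0$, and construct types $j=1,\dots,d-1$ in turn. Choose $t_j\in(t_{j-1},t)$ with $t-t_j<E(w)$ for every slope $w$ of type $j-1$. For each set $J$ of $j$ coordinates, apply the induction hypothesis on $[0,t_j]^J$. The tolerance is $E$ with the other coordinates set equal to $t$. Choose $s_j\in(t_{j-1},t_j)$ so close to $t_j$ that all resulting offsets are $o(n^{s_j})$, and that $t-s_j<E(w)$ for every slope of type $j-1$. Each resulting function $\ell'$ gives a function of type $j$,
\[
\ell(x):=\ell'(x_J)+t\sum_{i\notin J}x_i+n^{s_j}=t|x|-\sum_{i\in J}(t-w_i)x_i+(1+o(1))n^{s_j}.
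\]
Finally, take $\rho_t<E(w)$ for every slope constructed, with $2\rho_t<t-s_{d-1}$.

Suppose that $\ell$ has type $j$, set $J$ and slope $w$, and is nearly maximal. Comparison with $t|x|$ gives $p_i\le s_j$ for $i\in J$. The induction hypothesis then gives $|p_i-w_i|<E(w)$ for $i\in J$. Now let $i\notin J$, so that $w_i=t$ and $p_i<t+\rho_t$. If $j=d-1$, then $p_i$ must be the largest coordinate of $p$, so $p_i>t-\rho_t$. If $j<d-1$, then $p_i\ge s_{j+1}>t-E(w)$. Indeed, otherwise a function of type $j+1$ with set $J\cup\{i\}$ would exceed $\ell$ by $(1+o(1))n^{s_{j+1}}$. In both cases $|p_i-w_i|<E(w)$.

\emph{Step 2: gluing.} Decrease $\rho_t$ so that $\rho_t\le T-t$ for $t<T$. By Cousin's lemma on tagged partitions, there are $0=q_0<\dots<q_N=T$ and tags $u_j$ with
\[
u_j\in[q_{j-1},q_j]\subset(u_j-\rho_{u_j},u_j+\rho_{u_j}).
\]
After merging intervals with a common tag, we have $u_1<\dots<u_N=T$. Subtract $C_j:=\sum_{i<j}(u_{i+1}-u_i)n^{q_i}$ from each member of $\mathcal L_{u_j}$, and take the union of these families. Then (i) holds.

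A member of the $j$th family is at most $u_j|x|-C_j+o(n^{q_{j-1}})$. Suppose that it is nearly maximal in the union. If $j<N$, comparison with $u_{j+1}|x|-C_{j+1}$ gives $|x|\le(1+o(1))n^{q_j}$. If $j>1$, comparison with $u_{j-1}|x|-C_{j-1}$ gives $|x|\ge(1-o(1))n^{q_{j-1}}$. So $\max_ip_i\in[q_{j-1},q_j]$, and Step 1 gives (ii). \qed

\end{document}
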